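\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}

\title{Short proofs of sieve bounds for Sidon sets, distances, and norm forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Croot, Mao, Pohoata, Sheffer, and Yip proved an upper bound for Sidon sets that miss many residue classes modulo every prime. It shows that a Sidon subset of $\{1^2,\ldots,N^2\}$ has at most
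\[
N\exp\left(-\left(\frac{\log 2}{2}-o(1)\right)\frac{\log N}{\log\log N}\right)
\]
elements. We obtain both results, with the same constants, from one application of the pigeonhole principle.

The same argument yields their bounds for repeated distances and isosceles triangles, with explicit constants. We then prove their theorems on $B_2[g]$ sets of squares, $B_3[g]$ sets of cubes, $B_4[g]$ sets of fourth powers, and norm forms without entropy, using a short variance estimate and a single choice of weight.
\end{abstract}

\maketitle

\section{Introduction}

A set of integers that occupies few residue classes modulo $q$ has many differences divisible by $q$. If its differences are all distinct, there is little room for them. Croot, Mao, Pohoata, Sheffer, and Yip \cite{CMPSY} developed this observation into a combinatorial large sieve, and used it to improve the bounds in several old problems of Erd\H{o}s.

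Their sieve is a second-moment argument. The modulus is kept small, the Cauchy--Schwarz inequality bounds the total number of congruent pairs from below, and sets for which the diagonal pairs dominate are treated separately. We instead enlarge the modulus until the number of available classes is about the size of the bound to be proved. It is then enough to record \emph{one difference for each element}, and the sieve reduces to the linear inequality
\begin{equation}\label{eq:key}
|A|\le |A_q|+\frac Nq
\end{equation}
for Sidon sets $A\subseteq[N]$. Here $A_q$ is the image of $A$ modulo $q$. No second moment or case distinction is needed.

The next three subsections state the results, which cover every theorem in the introduction of \cite{CMPSY}. Throughout, we put
\[
\cL(x):=\frac{\log x}{\log\log x}\quad(x\ge16),\qquad \cL(x):=\cL(16)\quad(x<16),
\]
so that $\cL$ is nondecreasing.

\subsection{Sidon sets in few residue classes}

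A set of integers is a \emph{Sidon set} if no nonzero integer is a difference of two of its elements in more than one way. Erd\H{o}s and Tur\'an \cite{ET} showed that a Sidon subset of $[N]=\{1,\ldots,N\}$ has size at most $(1+o(1))\sqrt N$. Our main goal is a simpler proof of the following result, which is \cite[Theorem 1.1]{CMPSY}.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1)$ and $\delta\in(0,1/4)$. Every Sidon set $A\subseteq[N]$ with $|A_p|\le\alpha p$ for all primes $p$ satisfies
\[
|A|\ll_{\alpha,\delta}\sqrt N\exp\left(-\left(\frac14-\delta\right)\log\frac1\alpha\cdot\cL(N)\right).
\]
\end{theorem}

For Sidon subsets of the first $N$ squares, Alon and Erd\H{o}s \cite{AE} gave the upper bound $O(N/(\log N)^{1/4})$, which Hanson \cite{Hanson} lowered to $O(N/(\log N)^{1/2})$. The next bound is \cite[Corollary 1.2]{CMPSY}.

\begin{corollary}\label{cor:squares}
Every Sidon set $A\subseteq\{1^2,\ldots,N^2\}$ satisfies
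\[
|A|\le N\exp\left(-\left(\frac{\log2}{2}-o(1)\right)\cL(N)\right).
\]
\end{corollary}

The idea of working modulo a product of small primes comes from \cite{CMPSY}. Inequality \eqref{eq:key} is probably folklore, and our point is that it already suffices. The closest later arguments we know, those of Lee, Pohoata, and Zhu \cite{LPZ} for distances and of Bailleul and Riblet \cite[Lemma 2.2]{BR} for Sidon sets of primes, both use a second moment.

\subsection{Distance problems}

Let $K$ be a number field of degree $r\ge2$, with ring of integers $\cO_K$. Since $\cL(BL)\ge\cL(L)$, the following statement contains \cite[Theorem 1.9]{CMPSY}, where the constant $c$ is left unspecified.

\begin{theorem}\label{thm:field}
Let $B,L\ge1$ and let $A\subseteq\cO_K$ be finite. Suppose that $|N_{K/\Q}(a-b)|\le L$ for all $a,b\in A$, and that each integer equals $N_{K/\Q}(a-b)$ for at most $B$ ordered pairs of distinct $a,b\in A$. Then, for every $0<c<\frac14\log r$,
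\[
|A|\ll_{K,c}\sqrt{BL}\,\exp\bigl(-c\,\cL(BL)\bigr).
\]
\end{theorem}

By a \emph{norm form} we mean a polynomial $N_{K/\Q}(x_1\omega_1+\cdots+x_r\omega_r)$, where $\omega_1,\ldots,\omega_r\in\cO_K$ are linearly independent over $\Q$. The next corollary contains \cite[Theorems 1.3--1.5 and 1.10]{CMPSY}. Part (ii) concerns a problem of Erd\H{o}s and Guy \cite{EG}.

\begin{corollary}\label{cor:grid}
\begin{enumerate}
\item[(i)] Let $F$ be a norm form in $r\ge2$ variables, or a positive definite integral quadratic form in $r=2$ variables. Let $A\subseteq[N]^r$ and $B\ge1$. If each integer equals $F(a-b)$ for at most $B$ ordered pairs of distinct $a,b\in A$, then $|A|\ll_{F,c}\sqrt B\,N^{r/2}e^{-c\cL(N)}$ for every $0<c<\frac r4\log r$.
\item[(ii)] If $A\subseteq[N]^2$ has no repeated distance, then $|A|\ll_c Ne^{-c\cL(N)}$ for every $0<c<\frac12\log2$.
\item[(iii)] If $A\subseteq[N]^2$ has no isosceles triangle, degenerate or not, then $|A|\ll_c N^2e^{-c\cL(N)}$ for every $0<c<2\log2$.
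\end{enumerate}
\end{corollary}

\subsection{Perfect powers and norm forms}

A set of integers is a \emph{$B_h[g]$ set} if every integer is a sum of $h$ of its elements in at most $g$ ways, up to order. This hypothesis need not bound the multiplicity of each difference, so it calls for a second argument. The next two statements are \cite[Theorems 1.6--1.8 and 1.11]{CMPSY}.

\begin{theorem}\label{thm:powers}
For some absolute constant $c>0$, every $B_r[g]$ set $A\subseteq\{1^r,\ldots,N^r\}$ with $N\ge16$ satisfies
\[
|A|\ll
\begin{cases}
g^{1/4}N\exp\bigl(-c\log N/\log\log N\bigr)&\text{if }r=2,\\
g^{1/9}N\exp\bigl(-c(\log N)^{1/2}/\log\log N\bigr)&\text{if }r=3,\\
g^{1/16}N(\log\log N)^{-c}&\text{if }r=4.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:norm}
Let $F$ be a norm form in $r\ge2$ variables, and let $S_1,\ldots,S_r\subseteq[N]$. If $F$ takes each value at most $g$ times on $S_1\times\cdots\times S_r$, then
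\[
|S_1|\cdots|S_r|\ll_F g^{1/r}N^r\exp\bigl(-c_F\cL(N)\bigr),
\]
where $c_F>0$ depends only on $F$.
\end{theorem}

Here we keep the plan of \cite[Section 4]{CMPSY}, which is to sum a product of local weights with uniform marginals. The lower bound for that sum in \cite{CMPSY} combines an entropy estimate, a resampling lemma, and an inequality proved by classifying the critical points of a function of $r$ variables. We give the weights a larger constant term, after which a variance estimate and an induction suffice. One formula supplies the weights for all forms, and the fourth powers no longer require Gauss sums.

\medskip

\textbf{Notation.} The letter $p$ is reserved for primes, and the density of a set of primes is its natural density among all primes. Subscripts on $\ll$ and $O$ indicate dependence of the implied constant. For a subset $S$ of $\Z$ or $\Z^r$, we write $S(x,p):=\{s\in S:s\equiv x\pmod p\}$.

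\medskip

\textbf{Organization of the paper.} Section~\ref{sec:pigeon} begins with the complete proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:squares}, and then treats distances. Section~\ref{sec:weight}, which is independent of it, proves Theorems~\ref{thm:powers} and~\ref{thm:norm}. Section~\ref{sec:end} contains some closing remarks. No result of \cite{CMPSY} is used in the proofs.

\section{A pigeonhole sieve and its applications}\label{sec:pigeon}

\begin{lemma}\label{lem:pigeon}
If $A\subseteq[N]$ is a Sidon set and $q$ is a positive integer, then $|A|\le|A_q|+N/q$.
\end{lemma}

\begin{proof}
From each $a\in A$, subtract the least element of $A$ congruent to $a$ modulo $q$. Exactly $|A_q|$ of these differences vanish. The others are multiples of $q$ in $[N]$, and they are distinct because $A$ is a Sidon set.
\end{proof}

\subsection{Application I: Sidon sets in few residue classes}

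Let $d_t=p_1\cdots p_t$ be the product of the first $t$ primes. Since $t!\le d_t\le p_t^t$, Chebyshev's bound $p_t\ll t\log 2t$ gives
\begin{equation}\label{eq:primorial}
\log d_t=(1+o(1))\,t\log t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t$ maximal with $d:=d_t\le\sqrt N$. By \eqref{eq:primorial}, $t=(\frac12+o(1))\cL(N)$. We may assume that $A$ is nonempty. Put $\rho:=\prod_{p\mid d}(|A_p|/p)$ and $X:=\sqrt{N/\rho}$. As $X\ge d$, there is a multiple $q$ of $d$ in $[X,2X]$. The Chinese remainder theorem gives $|A_q|\le(q/d)|A_d|\le\rho q$, so Lemma~\ref{lem:pigeon} yields
\begin{equation}\label{eq:rho}
|A|\le\rho q+\frac Nq\le3\sqrt{\rho N}.
\end{equation}
Since $\rho\le\alpha^t$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
The proof of \eqref{eq:rho} used only the Sidon property. Apply it with $N^2$ in place of $N$, so that $t=(1+o(1))\cL(N)$. There are $(p+1)/2$ squares modulo an odd prime $p$, and $(p+1)/(2p)\to1/2$. Hence $\rho\le2^{-(1+o(1))t}$, and $|A|\le3N\sqrt\rho$ is the required bound.
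\end{proof}

\begin{remark}
The extension in \cite[Theorem 2.2]{CMPSY} is obtained in the same way. If $A\subseteq[N]^r$ has each nonzero difference at most $g$ times, then choosing a base point in each occupied class gives $|A|\le|A_q|+g(3N/q)^r$. With $\rho=\prod_{p\mid d}(|A_p|/p^r)$ and $X=\sqrt N(g/\rho)^{1/(2r)}$, we get $|A|\le(2^r+3^r)\sqrt{g\rho N^r}$.
\end{remark}

\subsection{Application II: distances and isosceles triangles}

We use two classical facts about a number field $K$; see \cite{Marcus,Neukirch}. First, $\cO_K$ has $O_K(x)$ nonzero ideals of norm at most $x$, for all $x>0$. Second, the primes that split completely in $K$ have positive density.

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Since $|A|(|A|-1)\le2BL$, we may assume that $BL$ is large. In this proof $p_1<p_2<\cdots$ are the completely split primes. By positive density, $p_t\ll_K t\log2t$, and \eqref{eq:primorial} still holds. Let $q=p_1\cdots p_t$, with $t$ to be chosen. There are exactly $r^t$ ideals of norm $q$.

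For each such ideal $I$, choose a base point of $A$ in every coset of $I$ that meets $A$. Pair each remaining $a\in A$ with the base point $b$ of its coset. This produces at least $r^t(|A|-q)$ triples $(I,a,b)$ with $0\ne a-b\in I$.

For each triple write $(a-b)=IJ$. Then $J$ is an integral ideal of norm at most $L/q$, and $(J,a,b)$ determines $I$. Moreover, $J$ determines $N_{K/\Q}(a-b)$ up to sign, so each $J$ arises from at most $2B$ triples. Therefore
\begin{equation}\label{eq:ideal}
|A|\le q+O_K\left(\frac{BL}{qr^t}\right).
\end{equation}
Take $t$ minimal with $q^2r^t\ge BL$. Then $BL\le q^2r^t\le rp_t^2BL$, so $t=(\frac12+o(1))\cL(BL)$ by \eqref{eq:primorial}, and both terms in \eqref{eq:ideal} are $O_K(p_tr^{-t/2}\sqrt{BL})$. As $p_t=e^{o(t)}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:grid}]
(i) For a norm form, embed $A$ in $\cO_K$ by $x\mapsto\sum x_i\omega_i$, and apply Theorem~\ref{thm:field} with $L=C_FN^r$ for a suitable $C_F\ge1$. Here $\cL(BL)\ge(r+o(1))\cL(N)$. If $F=\alpha x^2+\beta xy+\gamma y^2$ has discriminant $D<0$, then $4\alpha F$ is the norm of $2\alpha x+(\beta+\sqrt D)y$, so the same argument applies.

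(ii) Use (i) with $F=x^2+y^2$ and $B=2$.

(iii) Each point of $A$ has at most one other point of $A$ at a given distance. Thus Theorem~\ref{thm:field} applies with $K=\Q(i)$, $B=|A|$, and $L=2N^2$. It gives $|A|\ll_{c'}N^2\exp(-2c'\cL(BL))$ for $0<c'<\frac14\log2$. We may assume that $|A|\ge N^2e^{-c\cL(N)}$, and then $\cL(BL)=(4+o(1))\cL(N)$. Now choose $c'>c/8$.
\end{proof}

\section{A weighted sieve without entropy and its applications}\label{sec:weight}

Let $F\in\Z[x_1,\ldots,x_r]$ be homogeneous of degree $r\ge2$. The only local information we need is the number of zeros with no vanishing coordinate. Put
\[
V_p:=\{x\in(\F_p^\times)^r:F(x)=0\},\qquad
\gamma_p:=1-\frac{p^{r-1}}{|V_p|}-\frac1p,
\]
where $\gamma_p$ is defined when $V_p\ne\emptyset$. Thus $\gamma_p$ measures the excess of $|V_p|$ over $p^{r-1}$. A \emph{product set} is a finite set of the form $S=S_1\times\cdots\times S_r\subseteq\Z^r$.

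\begin{theorem}\label{thm:sieve}
Suppose that $F$ takes each value at most $g$ times on a product set $S\subseteq[N]^r$. Let $\cP$ be a set of primes with product $\Delta\le N$, such that $V_p\ne\emptyset$ for all $p\in\cP$. Then
\[
|S|\ll_F g^{1/r}N^r\exp(-\Gamma/r^2),\qquad\text{where }\ \Gamma:=\sum_{p\in\cP}\gamma_p.
\]
\end{theorem}

\subsection{The lower bound}

Dependence can make the expectation of a product small only if its factors have large variance. The next lemma balances these two effects. For $r=2$ it is the inequality of \cite[Corollary A.2]{CMPSY}.

\begin{lemma}\label{lem:variance}
Let $r\ge2$. Any nonnegative random variables $Y_1,\ldots,Y_r$ on a finite probability space satisfy
\[
\left(1-\frac1r\right)\prod_{i=1}^r\E Y_i^2+\frac1r\,\E\prod_{i=1}^rY_i^2\ge\prod_{i=1}^r(\E Y_i)^2.
\]
\end{lemma}

\begin{proof}
The claim is trivial if some $\E Y_i=0$, so by scaling we may assume that every $\E Y_i=1$. Put $v:=\sum_i\E(Y_i-1)^2$. Then $\prod_i\E Y_i^2\ge1+v$.

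Let $a:=\sum_i\max(Y_i-1,0)$ and $b:=\sum_i\max(1-Y_i,0)$. The factors $Y_i\ge1$ have product at least $1+a$, and the others have product at least $\max(1-b,0)$. Hence
\[
\prod_iY_i\ge(1+a)(1-b)=1+(a-b)-ab.
\]
Now $\E(a-b)=0$ and $4ab\le(a+b)^2\le r\sum_i(Y_i-1)^2$, so $\E\prod_iY_i\ge1-rv/4$. Since $y^2\ge2y-1$, it follows that $\E\prod_iY_i^2\ge1-rv/2$. The left side of the lemma is therefore at least $1+(1-1/r)v-v/2\ge1$.
\end{proof}

Iterating over primes gives a reverse hypercontractive inequality, in the spirit of Mossel, Oleszkiewicz, and Sen \cite{MOS}; see also \cite{HHM} and \cite[Lemma 4.2]{CMPSY}. Induction on the coordinates is the standard way to prove such inequalities.

\begin{proposition}\label{prop:lower}
Let $\cP$ be a finite set of primes with product $\Delta$. For each $p\in\cP$, let $\mu_p$ be a probability measure on $\F_p^r$ under which every coordinate is uniformly distributed, and regard
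\[
w_p(x):=1-\frac1r+\frac{p^r\mu_p(x)}r
\]
as a periodic function on $\Z^r$. If $T>0$ and a product set $S$ has at most $T$ points in each residue class modulo $\Delta$, then
\[
\sum_{s\in S}\prod_{p\in\cP}w_p(s)\ge\frac{|S|^2}{T\Delta^r}.
\]
\end{proposition}

\begin{proof}
We use induction on $|\cP|$. If $\cP$ is empty, then $\Delta=1$ and $|S|\le T$, which gives the claim. Otherwise fix $p\in\cP$. Each $S(x,p)=\prod_iS_i(x_i,p)$ is a product set with at most $T$ points in each class modulo $\Delta/p$. By induction, the sum in question is at least
\begin{equation}\label{eq:induction}
\frac1{T(\Delta/p)^r}\sum_{x\in\F_p^r}w_p(x)\,|S(x,p)|^2.
\end{equation}
Let $\xi$ have law $\mu_p$, and put $Y_i:=|S_i(\xi_i,p)|$. Since each $\xi_i$ is uniform, $\E Y_i=|S_i|/p$, and Lemma~\ref{lem:variance} gives
\[
\sum_{x\in\F_p^r}w_p(x)\,|S(x,p)|^2
=p^r\left[\left(1-\frac1r\right)\prod_i\E Y_i^2+\frac1r\,\E\prod_iY_i^2\right]
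\ge\frac{|S|^2}{p^r}.
\]
Substituting this into \eqref{eq:induction} completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sieve}}

Let $\mu_p$ give mass $1/p$ to the origin and spread the remaining mass evenly over $V_p$. Each coordinate vanishes with probability $1/p$. As $F$ is homogeneous, $\mu_p$ is invariant under multiplication by $\F_p^\times$, so each coordinate is uniform. Proposition~\ref{prop:lower}, with $T=\lceil N/\Delta\rceil^r\le(2N/\Delta)^r$, gives
\begin{equation}\label{eq:lower}
\sum_{s\in S}\prod_{p\in\cP}w_p(s)\ge\frac{|S|^2}{(2N)^r}.
\end{equation}

If $s\equiv0\pmod p$, then $p^r\mid F(s)$. Hence $w_p(s)\le u_p(F(s))$ for all $s\in\Z^r$, where
\[
u_p(n):=1-\frac1r+\frac1r\left(\frac{p^r}{|V_p|}\1_{p\mid n}+p^{r-1}\1_{p^r\mid n}\right).
\]
The function $u_p$ is positive, has period $p^r$, and has mean $1-\gamma_p/r$. By the Chinese remainder theorem, $\prod_{p\in\cP}u_p$ has period $\Delta^r\le N^r$ and mean $\prod_{p\in\cP}(1-\gamma_p/r)\le e^{-\Gamma/r}$. The values of $F$ on $S$ lie in an interval $I$ of $O_F(N^r)$ integers, which we may take to consist of a whole number of periods. Thus
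\begin{equation}\label{eq:upper}
\sum_{s\in S}\prod_{p\in\cP}w_p(s)\le g\sum_{n\in I}\prod_{p\in\cP}u_p(n)\ll_F gN^re^{-\Gamma/r}.
\end{equation}
Put $\sigma:=|S|/N^r\le1$. By \eqref{eq:lower} and \eqref{eq:upper}, $\sigma^r\le\sigma^2\ll_F ge^{-\Gamma/r}$. Taking $r$-th roots proves the theorem.\qed

\medskip

In the applications we may assume that $N$ is large. We always choose $\cP$ among the primes up to $Y:=\frac12\log N$, so that $\Delta\le4^Y\le N$. If $A=\{b^r:b\in S_1\}$ is a $B_r[g]$ set with $S_1\subseteq[N]$, then $F=x_1^r+\cdots+x_r^r$ takes each value at most $r!\,g$ times on $S_1\times\cdots\times S_1$. Theorem~\ref{thm:sieve} then gives
\begin{equation}\label{eq:powers}
|A|\ll_r g^{1/r^2}N\exp(-\Gamma/r^3).
\end{equation}
It remains to estimate $\Gamma$. For norm forms and cubes we use the same arithmetic facts as \cite{CMPSY}.

\subsection{Application I: norm forms and $B_2[g]$ sets of squares}

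\begin{proof}[Proof of Theorem~\ref{thm:norm}, and of Theorem~\ref{thm:powers} for $r=2$]
Let $p$ split completely in $K$, and suppose that it divides neither the index of $\sum\Z\omega_i$ in $\cO_K$ nor any $N_{K/\Q}(\omega_i)$. Then $\cO_K/(p)\cong\F_p^r$ as rings, and the components of $\sum x_i\omega_i$ are linearly independent forms $L_1(x),\ldots,L_r(x)$ over $\F_p$. The norm is the determinant of multiplication, so $F\equiv L_1\cdots L_r\pmod p$. Evaluating at the standard basis vectors shows that no coefficient of any $L_j$ vanishes.

The $2r$ hyperplanes $L_j=0$ and $x_i=0$ are therefore distinct, and any two share $p^{r-2}$ points. Counting the points of each $L_j=0$ that lie on none of the others gives
\[
|V_p|\ge r\bigl(p^{r-1}-(2r-1)p^{r-2}\bigr).
\]
So every sufficiently large completely split prime has $\gamma_p\ge1-1/r-O_r(1/p)\ge1/3$. These primes have positive density. Taking all of them up to $Y$ gives $\Gamma\gg_F Y/\log Y\gg\cL(N)$, and Theorem~\ref{thm:norm} follows from Theorem~\ref{thm:sieve}. Since $x_1^2+x_2^2$ is a norm form, \eqref{eq:powers} gives the bound for squares.
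\end{proof}

\subsection{Application II: $B_3[g]$ sets of cubes}

\begin{proof}[Proof of Theorem~\ref{thm:powers} for $r=3$]
The cubic $x_1^3+x_2^3+x_3^3=0$ is an elliptic curve over $\Q$ with complex multiplication by the integers of $\Q(\sqrt{-3})$. For $p\equiv1\pmod3$, write its number of projective points over $\F_p$ as $p+1-2\sqrt p\cos\theta_p$, with $\theta_p\in[0,\pi]$. By the theorem of Hecke and Deuring, these angles are uniformly distributed in $[0,\pi]$; see \cite[Section 2]{Sutherland}.

Let $\cP$ consist of the primes $p\equiv1\pmod3$ in $(Y/2,Y]$ with $\theta_p\ge2\pi/3$, so that $|\cP|\gg Y/\log Y$. Exactly nine projective points have a zero coordinate. Hence $|V_p|\ge(p-1)(p+\sqrt p-8)$ for $p\in\cP$, and $\gamma_p\ge p^{-1/2}-O(1/p)$. Thus $\Gamma\gg\sqrt Y/\log Y$, and \eqref{eq:powers} finishes the proof.
\end{proof}

\subsection{Application III: $B_4[g]$ sets of fourth powers}

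\begin{proof}[Proof of Theorem~\ref{thm:powers} for $r=4$]
Let $\cP$ consist of the primes $p\equiv1\pmod8$ up to $Y$. For $p\in\cP$ and $a\in\F_p$, let $\nu(a)$ count the solutions of $x^4+y^4=a$ with $x,y\in\F_p^\times$. Since $-1$ is a fourth power, $\nu(-a)=\nu(a)$ and $\nu(0)=4(p-1)$. The other $p-1$ values of $\nu$ therefore sum to $(p-1)(p-5)$. By Cauchy--Schwarz,
\[
|V_p|=\sum_a\nu(a)^2\ge16(p-1)^2+(p-1)(p-5)^2=(p-1)(p+3)^2.
\]
It follows that $\gamma_p\ge4/p-O(1/p^2)$. Mertens' theorem for progressions states that $\sum_{p\in\cP}1/p=\frac14\log\log Y+O(1)$. Hence $\Gamma\ge\log\log Y-O(1)$, and \eqref{eq:powers} gives $|A|\ll g^{1/16}N(\log\log N)^{-1/64}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Recording only one difference for each element may look wasteful, but for $K=\Q(i)$ the constant $\frac14\log2$ in Theorem~\ref{thm:field} cannot be increased. Indeed, take $A=[N]^2$ and $L=2N^2$. The divisor bound allows $B=N^22^{(2+o(1))\cL(N)}$. The right side of the theorem is then $N^2\exp((\log2-4c+o(1))\cL(N))$, which is $o(|A|)$ if $c>\frac14\log2$.

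When the multiplicity is one, stronger bounds appear to be available. The recent preprint \cite{DS} reports, in its Remark 1.1, a power saving for Sidon subsets of the squares. It also states a saving of $(\log N)^{1-o(1)}$ in a distinct-sums problem for fourth powers. Our arguments do not give those improvements.

\end{document}
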